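\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\prob}{\mathsf P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The stable limit of the sandpile odometer]
{A short proof of the stable scaling limit for the divisible sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Hazra and Ruszel showed that the odometer of a divisible sandpile
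with heavy-tailed masses on the torus rescales to an $\alpha$-stable random
distribution. We give a short proof, for all $d\ge1$ and $\alpha\in(0,2]$,
based on an exact identity for the Fourier modes of the rescaled odometer. We
also obtain their two theorems on critical non-stabilization from a single
reflection argument.
\end{abstract}
\maketitle

\section{Introduction}

In the divisible sandpile of \citet{LP}, every vertex of a graph carries a
real mass. A vertex with mass above $1$ topples: it retains one unit and
shares the rest equally among its neighbours. The \emph{odometer} records how
much each vertex sends out, and the sandpile \emph{stabilizes} if these
amounts are finite.

Random initial masses were studied by \citet{LMPU}. They proved that i.i.d.\
masses of mean $1$ and positive finite variance do not stabilize on an infinite
vertex-transitive graph. They also conjectured that on the discrete torus the
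odometer rescales to the continuum bilaplacian field, which was confirmed by
\citet{CHRa}. Other Gaussian limits were later obtained by \citet{CGR} for
correlated masses and by \citet{CJR} for long-range toppling. See
\citet{Rus} for a survey.

Heavy tails were treated by \citet{CHRb}. Their main theorem says that if the
masses are built from symmetric variables in the domain of normal attraction
of an $\alpha$-stable law, then the limit of the odometer is an
$\alpha$-stable random distribution. Their proof, the only one known to us,
represents the odometer through the Green's function and has two stages.
Exactly stable variables are handled first, by five successive approximations
involving a mollifier and quantitative estimates on eigenvalues and discrete
Fourier coefficients. The general case is then reduced to this one by a
quantile coupling going back to \citet{SS}.

In this article we prove the same theorem directly. We expand the test function
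in its Fourier series on the \emph{continuum} torus and never take its discrete
Fourier transform. On a continuum character, both the average over a lattice
cell and the discrete Laplacian act as multiplication by a number. Moreover,
the cell average vanishes at every nonzero frequency at which the Laplacian
cannot be inverted. The tested odometer is therefore exactly a weighted sum of
the i.i.d.\ variables, and the weights converge uniformly by dominated
convergence. The logarithm of its characteristic function is then
asymptotically a Riemann sum. No Green's function, mollifier, rate of
convergence or coupling is needed, and all $\alpha$ are treated together.

Several ingredients come from earlier work. The discrete Laplacian is
diagonalized by characters in all the papers on the torus cited above, and
Fourier multipliers are the theme of \citet{CGR}. Viewing the tested odometer
as a weighted sum, and constructing the limit by the Bochner--Minlos theorem,
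are both taken from \citet{CHRb}. Limit theorems for weighted sums are well
known \citep{KM}. The one we need is a special case of the stable
Lindeberg--Feller theorem of \citet{DJ}, and we prove it in a few lines. Our
contribution is the passage from the sandpile to that special case, in
Steps~\ref{st:1} and~\ref{st:2} below.

\citet{CHRb} also prove two non-stabilization theorems for critical symmetric
masses, under different summability conditions on the Green's function. These
are now contained in a theorem of \citet{BPS} for graphs of bounded degree,
proved by optimal stopping and a reduction to finite variance. In the original
vertex-transitive setting we give a brief argument covering both. It is
independent of the proof of the scaling limit.

\medskip
\noindent\emph{Outline of the article.}
Section~\ref{sec:setup} fixes the setting and states the results.
Non-stabilization is proved in Section~\ref{sec:stab} and the scaling limit in
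Section~\ref{sec:limit}. Appendix~\ref{app} supplies two standard arguments,
for the equation of the odometer and for the existence of the limit field.

\section{Basic setup and main results}\label{sec:setup}

\subsection{Notation}
Let $G=(V,E)$ be a connected graph in which every vertex has the same finite
degree $r$, and put $\Delta h(x):=\sum_{y\sim x}(h(y)-h(x))$. Given a
configuration $s:V\to\R$, the mass sent from a vertex to each neighbour in the
first $k$ rounds of toppling is defined by
\begin{equation}\label{eq:topple}
u_0:=0,\qquad u_{k+1}:=u_k+r^{-1}(s+\Delta u_k-1)^+ .
\end{equation}
The odometer is the increasing limit $u:=\lim_k u_k$. We say that $s$
stabilizes if $u$ is finite everywhere. This agrees with the definition through
general toppling procedures \citep[Section~2]{LMPU}. If $s$ stabilizes, then
letting $k\to\infty$ in \eqref{eq:topple} gives
\begin{equation}\label{eq:stable}
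u\ge0,\qquad \Delta u\le 1-s .
\end{equation}

We write $\T^d:=\R^d/\Z^d$ and $\Z_n^d:=(\Z/n\Z)^d$, the latter with $n\ge3$ and
nearest-neighbour edges. For $x\in\Z_n^d$, let $B_n(x)\subset\T^d$ be the cube
with centre $x/n$ and side $1/n$. The Euclidean norm is $\|\cdot\|$ and the
supremum norm is $\|\cdot\|_\infty$. For $z\in\Z^d$ set
\[
e_z(t):=\exp(2\pi\ii\,z\cdot t),\qquad
\widehat f(z):=\int_{\T^d}f(t)\,e_{-z}(t)\dd t .
\]
Let $\mathcal T$ be the space of real $f\in C^\infty(\T^d)$ with mean zero.
Integrating by parts $d+1$ times shows that
$|\widehat f(z)|\le\|f\|_{C^{d+1}}\|z\|_\infty^{-d-1}$ for $z\neq0$. Hence, for
$f\in\mathcal T$,
\begin{equation}\label{eq:series}
\sum_{z\ne0}|\widehat f(z)|\le C_d\|f\|_{C^{d+1}}
\qquad\text{and}\qquad
f=\sum_{z\ne0}\widehat f(z)\,e_z\quad\text{uniformly.}
\end{equation}
Sums over $z\neq0$ always run over all of $\Z^d\setminus\{0\}$. Numbered
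statements of \citet{CHRb} refer to the arXiv version.

\subsection{Assumptions on the configuration}

\begin{definition}\label{def:doa}
Let $\alpha\in(0,2]$. A symmetric real random variable is in the \emph{domain
of normal attraction} of $S\alpha S(1)$ if, for independent copies
$\sigma_1,\sigma_2,\dots$ of it, $k^{-1/\alpha}(\sigma_1+\dots+\sigma_k)$
converges in distribution to the law with characteristic function
$\theta\mapsto\exp(-|\theta|^\alpha)$.
\end{definition}

Taking the scale to be $1$ is only a normalization. The tested field below is
linear in these variables, so a scale $\mathfrak c$ multiplies the limit by
$\mathfrak c$.

\subsection{Non-stabilization on infinite graphs}
The following statement contains Theorems~2 and~3 of \citet{CHRb}. It is a
special case of \citet[Theorem~1.2]{BPS}, which we do not use.

\begin{theorem}\label{thm:explode}
Let $G$ be infinite, connected, locally finite and vertex-transitive. Let
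$(s(x))_{x\in V}$ be i.i.d., with $s(x)-1$ symmetric and not almost surely
zero. Then $\prob(s\text{ stabilizes})=0$.
\end{theorem}

\subsection{Scaling limit of the odometer on the torus}
We need one fact about toppling on the torus. It is part of
\citet[Lemma~7.1]{LMPU}, and a proof is included in Appendix~\ref{app:poisson}.

\begin{proposition}\label{prop:poisson}
If $s:\Z_n^d\to\R$ has total mass $n^d$, then $s$ stabilizes and
$\Delta u=1-s$.
\end{proposition}

Given $(\sigma(x))_{x\in\Z_n^d}$, let $u$ be the odometer of
\begin{equation}\label{eq:conf}
s(x):=1+\sigma(x)-n^{-d}\sum_{y\in\Z_n^d}\sigma(y).
\end{equation}
The rescaled odometer acts on continuous functions $f:\T^d\to\mathbb C$ by
\begin{equation}\label{eq:Xi}
\la\Xi_n,f\ra:=4\pi^2\,n^{d-\frac d\alpha-2}
\sum_{x\in\Z_n^d}u(x)\int_{B_n(x)}f(t)\dd t .
\end{equation}
We can now state the main theorem.

\begin{theorem}[{\citealp[Theorem~5]{CHRb}}]\label{thm:main}
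Let $d\ge1$ and $\alpha\in(0,2]$. Let the $\sigma(x)$ be i.i.d., with a fixed
law as in Definition~\ref{def:doa}. There is a random element $\Xi_\alpha$ of
$(C^\infty(\T^d))^*$ with
\begin{equation}\label{eq:limit}
\E\big[\exp(\ii\la\Xi_\alpha,f\ra)\big]
=\exp\Bigg(-\int_{\T^d}\bigg|\sum_{z\ne0}
\frac{\exp(-2\pi\ii\,z\cdot t)}{\|z\|^2}\,\widehat f(z)\bigg|^\alpha\dd t\Bigg),
\qquad f\in\mathcal T .
\end{equation}
For all $m\ge1$ and $f_1,\dots,f_m\in\mathcal T$, the vector
$(\la\Xi_n,f_j\ra)_{j\le m}$ converges in distribution to
$(\la\Xi_\alpha,f_j\ra)_{j\le m}$ as $n\to\infty$.
\end{theorem}

After the substitution $t\mapsto-t$, the right-hand side of \eqref{eq:limit}
becomes
\begin{equation}\label{eq:Phi}
\Phi(f):=\exp\Big(-\int_{\T^d}|Kf(t)|^\alpha\dd t\Big),
\qquad\text{where}\quad
Kf:=\sum_{z\ne0}\|z\|^{-2}\,\widehat f(z)\,e_z .
\end{equation}
The operator $K$ is denoted $(-\Delta)^{-1}$ in \citet{CHRb}.

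\section{Proof of non-stabilization}\label{sec:stab}

We add the odometer of $s$ to that of its reflection $2-s$. The other two
ideas, that invariance forces a function to be constant and that a rare finite
pattern rules out a deterministic bound, are adapted from
\citet[Lemmas~5.4 and~5.5]{LMPU}.

\begin{proof}[Proof of Theorem~\ref{thm:explode}]
An i.i.d.\ field on $G$ is ergodic under the automorphism group, and
stabilization is an invariant event. So suppose, for a contradiction, that $s$
stabilizes almost surely. Then so does $2-s$, which has the same law. Call the
two odometers $u$ and $u'$, and put $w:=u+u'$. By \eqref{eq:stable} we have
$w\ge0$ and $\Delta w\le(1-s)+(s-1)=0$. Together with convexity, this gives
\[
e^{-w(x)}\le\exp\Big(-\frac1r\sum_{y\sim x}w(y)\Big)
\le\frac1r\sum_{y\sim x}e^{-w(y)},\qquad x\in V .
\]
The map $s\mapsto w$ commutes with automorphisms, so the two ends have the same
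expectation. Both inequalities are therefore almost surely equalities. By strict
convexity, $w(y)=w(x)$ for all $y\sim x$. Thus $w$ is constant on $V$, and by
ergodicity its value is a deterministic $M<\infty$. In particular
$0\le u\le M$ almost surely.

Fix a vertex $o$, a number $\varepsilon>0$ with
$\prob(s(o)\ge1+\varepsilon)>0$, and an integer $k>rM/\varepsilon$. With
positive probability, $s\ge1+\varepsilon$ at all vertices within distance $k$ of
$o$. On this event each such vertex $x$ satisfies $\Delta u(x)\le-\varepsilon$,
so it has a neighbour $y$ with $u(y)\le u(x)-\varepsilon/r$. Taking $k$ such
steps from $o$ lowers $u$ by more than $M$, which contradicts $0\le u\le M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:limit}

\subsection{Preliminaries}
For $z\in\Z^d$ and $x\in\Z_n^d$ put $\chi_z(x):=e_z(x/n)$. Direct computation
gives
\begin{align}
\int_{B_n(x)}e_z(t)\dd t&=n^{-d}\,b_n(z)\,\chi_z(x),
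& b_n(z)&:=\prod_{j=1}^d\frac{\sin(\pi z_j/n)}{\pi z_j/n},\label{eq:box}\\
-\Delta\chi_z&=\lambda_n(z)\,\chi_z,
& \lambda_n(z)&:=4\sum_{j=1}^d\sin^2(\pi z_j/n),\label{eq:eigen}
\end{align}
where a factor of $b_n(z)$ with $z_j=0$ is read as $1$. The eigenvalue
$\lambda_n(z)$ vanishes exactly when $z\in n\Z^d$. Define
\[
m_n(z):=\frac{4\pi^2\,b_n(z)}{n^2\lambda_n(z)}\quad\text{for }z\notin n\Z^d,
\qquad m_n(z):=0\quad\text{for }z\in n\Z^d .
\]
If $z\notin n\Z^d$, then some $z_j$ is not a multiple of $n$, so
$|\sin(\pi z_j/n)|\ge\sin(\pi/n)\ge2/n$ and $n^2\lambda_n(z)\ge16$. Since
$|b_n|\le1$, it follows that
\begin{equation}\label{eq:bound}
|m_n(z)|\le\pi^2/4\qquad\text{for all $n$ and $z$.}
\end{equation}
For $f\in\mathcal T$ we may therefore define the continuous function
\[
K_nf:=\sum_{z\ne0}m_n(z)\,\widehat f(z)\,e_z .
\]
It is real because $m_n$ is real and even. Finally, for any function $h$ on
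$\T^d$, set
\[
W_n(h):=n^{-d/\alpha}\sum_{x\in\Z_n^d}\sigma(x)\,h(x/n).
\]

\subsection{The three steps}
We state the steps, deduce the theorem, and then prove them in turn. The first
two are deterministic.

\begin{step}\label{st:1}
For every $f\in\mathcal T$ and every $n$, we have $\la\Xi_n,f\ra=W_n(K_nf)$.
\end{step}

\begin{step}\label{st:2}
For every $f\in\mathcal T$, we have $K_nf\to Kf$ uniformly on $\T^d$.
\end{step}

\begin{step}\label{st:3}
If real continuous functions $h_n$ converge to $h$ uniformly on $\T^d$, then
\[
\lim_{n\to\infty}\E\big[\exp(\ii W_n(h_n))\big]
=\exp\Big(-\int_{\T^d}|h(t)|^\alpha\dd t\Big).
\]
\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three steps give
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\E\big[\exp(\ii\la\Xi_n,f\ra)\big]=\Phi(f),
\qquad f\in\mathcal T .
\end{equation}
By the Bochner--Minlos theorem, $\Phi$ is then the characteristic functional of
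a random distribution $\Xi_\alpha$; the hypotheses are checked in
Appendix~\ref{app:minlos}. Applying \eqref{eq:conv} to
$f=\theta_1f_1+\dots+\theta_mf_m$ with $\theta\in\R^m$, and using L\'evy's
continuity theorem, gives the joint convergence.
\end{proof}

\begin{proof}[Proof of Step~\ref{st:1}]
For fixed $n$ and $\sigma$, the linear functionals $\la\Xi_n,\cdot\ra$ and
$W_n$ are continuous in the supremum norm. The series for $f$ and $K_nf$
converge uniformly, so it suffices to prove
\begin{equation}\label{eq:mode}
\la\Xi_n,e_z\ra=m_n(z)\,W_n(e_z),\qquad z\ne0 .
\end{equation}
By \eqref{eq:Xi} and \eqref{eq:box},
\begin{equation}\label{eq:tested}
\la\Xi_n,e_z\ra=4\pi^2\,n^{-\frac d\alpha-2}\,b_n(z)\sum_x u(x)\chi_z(x).
\end{equation}
If $z\in n\Z^d\setminus\{0\}$, then $b_n(z)=0$ and both sides of
\eqref{eq:mode} vanish. If $z\notin n\Z^d$, then $\sum_x\chi_z(x)=0$. In that
case \eqref{eq:eigen}, the symmetry of $\Delta$,
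Proposition~\ref{prop:poisson} and \eqref{eq:conf} give
\[
\lambda_n(z)\sum_xu(x)\chi_z(x)=-\sum_x\Delta u(x)\,\chi_z(x)
=\sum_x(s(x)-1)\chi_z(x)=\sum_x\sigma(x)\chi_z(x).
\]
Substituting this into \eqref{eq:tested} yields \eqref{eq:mode}.
\end{proof}

\begin{proof}[Proof of Step~\ref{st:2}]
For fixed $z\ne0$ we have $b_n(z)\to1$ and $n^2\lambda_n(z)\to4\pi^2\|z\|^2$,
so $m_n(z)\to\|z\|^{-2}$. Hence
\[
\|K_nf-Kf\|_\infty\le\sum_{z\ne0}\big|m_n(z)-\|z\|^{-2}\big|\,|\widehat f(z)|
\longrightarrow0
\]
by dominated convergence. Indeed, by \eqref{eq:bound} the summand is at most
$4|\widehat f(z)|$, which is summable by \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Step~\ref{st:3}]
Let $R:=\sup_n\|h_n\|_\infty<\infty$, and let $\psi$ be the characteristic
function of $\sigma(0)$. It is real by symmetry and positive near $0$. So for
large $n$ we can define
\[
\ell_n(\theta):=n^d\log\psi(n^{-d/\alpha}\theta),\qquad|\theta|\le R .
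\]
On this interval $\exp(\ell_n)$ is the characteristic function of
$n^{-d/\alpha}\sum_x\sigma(x)$. Convergence in distribution implies locally
uniform convergence of characteristic functions. Thus
Definition~\ref{def:doa}, with $k=n^d$, gives
$\exp(\ell_n(\theta))\to\exp(-|\theta|^\alpha)$ uniformly on $[-R,R]$. The limit
is bounded away from zero there, so $\ell_n(\theta)\to-|\theta|^\alpha$
uniformly as well. Since $|\cdot|^\alpha$ is uniformly continuous on $[-R,R]$,
we get $\ell_n\circ h_n\to-|h|^\alpha$ uniformly on $\T^d$. By independence,
\[
\log\E\big[\exp(\ii W_n(h_n))\big]
=n^{-d}\sum_{x\in\Z_n^d}\ell_n\big(h_n(x/n)\big)
=-n^{-d}\sum_{x\in\Z_n^d}|h(x/n)|^\alpha+o(1).
\]
These Riemann sums of the continuous function $|h|^\alpha$ converge to its
integral.
\end{proof}

\begin{remark}
The form of the normalization was not used. Suppose that the $\sigma(x)$ are
i.i.d.\ and symmetric, and that $a_n^{-1}\sum_{x\in\Z_n^d}\sigma(x)$ converges
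in distribution to $S\alpha S(1)$ for some $a_n\to\infty$. Replace
$n^{-d/\alpha}$ by $a_n^{-1}$ in the definitions of $\Xi_n$, $W_n$ and
$\ell_n$. The same proof then gives Theorem~\ref{thm:main} for every symmetric
law in the full domain of attraction. An extension of this kind is mentioned
without proof in \citet{CHRb}.
\end{remark}

\begin{remark}
Avoiding the coupling also removes a difficulty. Lemma~11 in the arXiv version
of \citet{CHRb} asserts that $n^{-d/\alpha}\sum_x|\sigma(x)-\rho(x)|\to0$ in
probability, for certain i.i.d.\ pairs $(\sigma(x),\rho(x))$ with $\rho(x)$
stable. When $\alpha\ge1$, the law of large numbers allows this only if
$\sigma(x)=\rho(x)$ almost surely. Step~\ref{st:3} needs no such comparison.
\end{remark}

\appendix
\section{Auxiliary results}\label{app}

\subsection{Proof of Proposition~\ref{prop:poisson}}\label{app:poisson}
On $\Z_n^d$ the operator $\Delta$ is symmetric and its kernel consists of the
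constants. Its range is therefore the set of functions with sum zero. Choose
$v$ with $\Delta v=1-s$, and add a constant so that $v\ge0$. With $r=2d$, this
equation and \eqref{eq:topple} read
\[
v(x)=\frac1r\Big(s(x)-1+\sum_{y\sim x}v(y)\Big),\qquad
u_{k+1}(x)=\max\Big\{u_k(x),\ \frac1r\Big(s(x)-1+\sum_{y\sim x}u_k(y)\Big)\Big\}.
\]
By induction $u_k\le v$ for all $k$. So $s$ stabilizes, and $\Delta u\le1-s$ by
\eqref{eq:stable}. Both sides of this inequality sum to zero, so they are
equal.\qed

\subsection{Existence of the stable distribution}\label{app:minlos}
We follow the appendix of \citet{CHRb} in using the following classical result
\citep[Chapter~IV]{GV}.

\begin{theorem}[Bochner--Minlos]
Let $N$ be a real nuclear Fr\'echet space. Let $\Phi:N\to\mathbb C$ be continuous
and positive definite, with $\Phi(0)=1$. Then there is a random element $\Xi$ of
the dual $N^*$, equipped with its cylindrical $\sigma$-field, such that
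$\E[\exp(\ii\la\Xi,f\ra)]=\Phi(f)$ for all $f\in N$.
\end{theorem}

The space $\mathcal T$ is nuclear and Fr\'echet, as a closed subspace of
$C^\infty(\T^d)$. The functional $\Phi$ in \eqref{eq:Phi} satisfies
$\Phi(0)=1$. It is continuous because $K$ is linear and
$\|Kf\|_\infty\le C_d\|f\|_{C^{d+1}}$ by \eqref{eq:series}. It is positive
definite because, by \eqref{eq:conv},
\[
\sum_{j,k}c_j\overline{c_k}\,\Phi(f_j-f_k)
=\lim_{n\to\infty}\E\Big|\sum_jc_j\exp(\ii\la\Xi_n,f_j\ra)\Big|^2\ge0
\]
for all finite families $c_j\in\mathbb C$ and $f_j\in\mathcal T$. We obtain a
random element $\Xi_\alpha$ of $\mathcal T^*$ satisfying \eqref{eq:limit}.
Setting $\la\Xi_\alpha,1\ra:=0$ extends it to a random element of
$(C^\infty(\T^d))^*$.\qed

\begin{thebibliography}{99}

\bibitem[Bou-Rabee et~al.(2026)]{BPS}
A.~Bou-Rabee, Y.~Peres and E.~Sava-Huss.
Divisible sandpiles via random walks in random scenery.
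arXiv:2604.13968, 2026.

\bibitem[Chiarini et~al.(2021)]{CJR}
L.~Chiarini, M.~Jara and W.~M. Ruszel.
Constructing fractional Gaussian fields from long-range divisible sandpiles on
the torus. \emph{Stochastic Process. Appl.} 140, 2021. arXiv:1808.06078.

\bibitem[Cipriani et~al.(2018a)]{CHRa}
A.~Cipriani, R.~S. Hazra and W.~M. Ruszel.
Scaling limit of the odometer in divisible sandpiles.
\emph{Probab. Theory Related Fields} 172:829--868, 2018. arXiv:1604.03754.

\bibitem[Cipriani et~al.(2018b)]{CHRb}
A.~Cipriani, R.~S. Hazra and W.~M. Ruszel.
The divisible sandpile with heavy-tailed variables.
\emph{Stochastic Process. Appl.} 128:3054--3081, 2018. arXiv:1610.09863.

\bibitem[Cipriani et~al.(2020)]{CGR}
A.~Cipriani, J.~de~Graaff and W.~M. Ruszel.
Scaling limits in divisible sandpiles: a Fourier multiplier approach.
\emph{J. Theoret. Probab.} 33, 2020. arXiv:1810.06347.

\bibitem[Dombry and Jung(2013)]{DJ}
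C.~Dombry and P.~Jung.
Approximation of stable random measures and applications to linear fractional
stable integrals. arXiv:1302.4011, 2013.

\bibitem[Gel'fand and Vilenkin(1964)]{GV}
I.~M. Gel'fand and N.~Ya. Vilenkin.
\emph{Generalized Functions, Vol.~4: Applications of Harmonic Analysis}.
Academic Press, 1964.

\bibitem[Kasahara and Maejima(1988)]{KM}
Y.~Kasahara and M.~Maejima.
Weighted sums of i.i.d.\ random variables attracted to integrals of stable
processes. \emph{Probab. Theory Related Fields} 78:75--96, 1988.

\bibitem[Levine and Peres(2009)]{LP}
L.~Levine and Y.~Peres.
Strong spherical asymptotics for rotor-router aggregation and the divisible
sandpile. \emph{Potential Anal.} 30:1--27, 2009.

\bibitem[Levine et~al.(2016)]{LMPU}
L.~Levine, M.~Murugan, Y.~Peres and B.~E. Ugurcan.
The divisible sandpile at critical density.
\emph{Ann. Henri Poincar\'e} 17:1677--1711, 2016.

\bibitem[Ruszel(2019)]{Rus}
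W.~M. Ruszel.
Odometers of divisible sandpile models: scaling limits, iDLA and obstacle
problems. A survey. arXiv:1903.06263, 2019.

\bibitem[Simons and Stout(1978)]{SS}
G.~Simons and W.~Stout.
A weak invariance principle with applications to domains of attraction.
\emph{Ann. Probab.} 6:294--315, 1978.

\end{thebibliography}
\end{document}
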